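\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hd}{\mathcal H}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\\[1mm]}

\title{A short proof of the minimality of disks\\ in the dipolar
  isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider planar sets of prescribed area whose energy is the
  perimeter plus a dipolar repulsion of strength
  $\lambda/|\log\delta|$, cut off at distance $\delta$. Muratov and
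  Simon proved that for $\lambda<1$ and small $\delta$ the only
  minimizers are disks. We give a short proof which compares an
  arbitrary set directly with the disk, without compactness,
  regularity theory, convexification or perturbation arguments. Its
  one geometric step is to cut two caps off the set, reflect them,
  and apply the Wulff inequality. The proof gives explicit constants,
  improves the factor $(1-\lambda)^5$ in the smallness condition to
  the optimal $1-\lambda$, and also covers small masses at the
  critical strength $\lambda=1$.
\end{abstract}

\section{Introduction}

Why do the domains in a magnetic film or a Langmuir monolayer appear
as round bubbles under some conditions, and as stripes or labyrinths
under others? The usual explanation involves two competing effects
\cite{hubert,seul}. Line tension favors short boundaries, while the
repulsion between parallel dipoles favors spreading the material out.
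A first test of any model of this competition is whether it predicts
round domains when line tension is the stronger effect.

The standard models add to the perimeter of a set the self-interaction
of that set through a repulsive kernel. Their prototype is Gamow's
liquid drop model, surveyed in \cite{cmt}. For Riesz kernels,
Kn\"upfer and Muratov \cite{km} showed that planar minimizers of small
mass are disks. For the kernel $|x|^{-1}$, the minimizers have
recently been classified by Chodosh and Gianocca \cite{cg} in three
dimensions and by Luo and Wei \cite{lw} in two.

The dipolar kernel $|x|^{-3}$ is too singular to be used in the plane
without a cutoff. We work with the model of Kent-Dobias and Bernoff
\cite{kb}, in the scaling of Muratov and Simon \cite{ms}. For
$\lambda>0$ and $0<\delta<\frac12$ the energy is
\begin{align}\label{energy}
  E_{\lambda,\delta}(\Omega) := P(\Omega)
  - \frac{\lambda}{4|\log\delta|}\int_{\R^2}\int_{\{|z|>\delta\}}
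  \frac{|\chi_\Omega(x+z)-\chi_\Omega(x)|^2}{|z|^3}\intd z\intd x,
\end{align}
where $P$ is De Giorgi's perimeter. It is to be minimized over
\begin{align}
  \mathcal A_m := \{\Omega\subset\R^2 \text{ measurable}:
  P(\Omega)<\infty,\ |\Omega|=m\}.
\end{align}
As $\delta\to0$, the nonlocal term tends to $-\lambda P(\Omega)$, so it
is not a small perturbation of the perimeter.

The main theorem of Muratov and Simon \cite[Theorem 2.1]{ms} concerns
the subcritical case $0<\lambda<1$. It provides universal constants
$\sigma_1,\sigma_2>0$ such that a minimizer over $\mathcal A_\pi$
exists under the first of the conditions
\begin{align}\label{ms_conditions}
  \frac{\lambda}{(1-\lambda)|\log\delta|}\le\sigma_1,
  \qquad\qquad
  \frac{\lambda}{(1-\lambda)^5|\log\delta|}\le\sigma_2,
\end{align}
and such that under the second the unit disk is the only minimizer, up
to translations. Their proof passes through concentration-compactness,
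regularity of minimizers, uniform density estimates, an iteration that
bounds the curvature, and a stability estimate for the circle.

Two later lines of work are close to this result. The first replaces
the dipolar kernel by rescalings of a fixed kernel with finite first
moment. Merlet and Pegon \cite{mp} proved minimality of the disk in
that setting by combining an existence theorem, a convexification
argument based on slicing, and a Fuglede-type expansion. Goldman,
Merlet and Pegon \cite{gmp} reached all dimensions by means of a
uniform regularity theory. In the second, Frank and Ivanisvili
\cite{fi} and, independently, Lin, Yang, Yang, Yuan and Zhang
\cite{lyyyz} showed that the disk maximizes the fractional perimeter
among planar sets of given perimeter; see Fan, Li and Zhang \cite{flz}
for $\R^3$. Both planar proofs reduce to convex sets, which are then
treated through the Euler--Lagrange equation in \cite{fi} and through
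outer parallel bodies in \cite{lyyyz}. These theorems are not stated
for the kernel in \eqref{energy}, and we do not use them.

In this paper we prove the theorem of Muratov and Simon by a direct
comparison. The nonlocal term is a weighted integral of the area
$|\Omega\setminus(\Omega+z)|$ uncovered by a translation. The familiar
bound of this area by the perimeter is already used in
\cite[Proposition 5.1]{ms}, following Kn\"upfer, Muratov and Nolte
\cite{kmn}. That bound is strict for the disk, so it can only show that
minimizers are close to disks. We replace it by a bound that is exact
for the disk at every $|z|\le2$. To this end we cut $\Omega$ by two
lines parallel to $z$, keep the familiar bound between the lines, and
estimate the two remaining caps by the Wulff inequality.

The devices involved are classical. Reflecting a piece of a set across
a cut goes back to Steiner's work on the isoperimetric problem.
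Averaging a mixed area over rotations is standard in integral geometry
\cite{schneider}, and the inequality we obtain resembles Bonnesen's
inequalities for mixed areas \cite{sy}. We have not found this
inequality, Lemma \ref{lem:caps}, in the literature.

Section \ref{sec:main} states the results. Section \ref{sec:general}
rewrites the energy and lists the textbook facts on which we rely.
Section \ref{sec:subcritical} proves the main theorem, and Section
\ref{sec:critical} applies the same estimate to $\lambda=1$.

\section{Main results}\label{sec:main}

Our main result bounds the excess energy of any admissible set from
below by its excess perimeter. Existence and uniqueness of the
minimizer then follow together from the isoperimetric inequality.

\begin{thm}\label{thm:main}
  Let $0<\lambda<1$ and $0<\delta<\frac12$, and set
  $c_0:=\log2+\frac{\pi-2}{4}<0.98$. Every $\Omega\in\mathcal A_\pi$
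  satisfies
  \begin{align}\label{main_estimate}
    E_{\lambda,\delta}(\Omega)-E_{\lambda,\delta}(B_1)\ge
    \left(1-\lambda-\frac{c_0\lambda}{|\log\delta|}\right)
    \big(P(\Omega)-2\pi\big).
  \end{align}
  In particular, if
  \begin{align}\label{condition}
    \frac{\lambda}{(1-\lambda)|\log\delta|}\le1,
  \end{align}
  then $E_{\lambda,\delta}$ attains its minimum over $\mathcal A_\pi$,
  and the minimizers are exactly the translates of $B_1$.
\end{thm}

\begin{remark}
  Since $(1-\lambda)^5\le1-\lambda$, either condition in
  \eqref{ms_conditions} with $\sigma_1=\sigma_2=1$ implies
  \eqref{condition}. Thus Theorem \ref{thm:main} contains both
  assertions of \cite[Theorem 2.1]{ms}, and the gap between the two
  conditions noted in \cite[Remark 2.2]{ms} disappears. The theorem
  becomes false if the constant $1$ in \eqref{condition} is replaced
  by $5$, see Remark \ref{rem:sharp}.
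\end{remark}

The argument has no need for $\lambda<1$ when the mass is small. This
identifies the minimizers in part of the critical regime, where their
shape was left open in \cite{ms}.

\begin{cor}\label{cor:critical}
  Let $0<m\le\pi e^{-2}$ and $0<\delta<\frac12$. Then the minimizers
  of $E_{1,\delta}$ over $\mathcal A_m$ are exactly the disks of area
  $m$.
\end{cor}

\noindent\emph{Notation:} $B_R$ is the open disk of radius $R$ about
the origin, $e_1,e_2$ is the standard basis, and $\nu=(\nu_1,\nu_2)$ is
the outer unit normal. In uniqueness statements, sets that differ by a
null set are identified.

\section{General considerations}\label{sec:general}

\subsection{A representation of $E_{\lambda,\delta}$}

For a set $\Omega$ of finite area and $r>0$, let
\begin{align}
  V_\Omega(r):=\int_{\Sph^1}|\Omega\setminus(\Omega+re)|\intd\Hd^1(e).
\end{align}
As $\Omega$ and $\Omega+z$ have the same area, we have
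$\int_{\R^2}|\chi_\Omega(x+z)-\chi_\Omega(x)|^2\intd x
=2|\Omega\setminus(\Omega+z)|$. Polar coordinates in $z$ therefore turn
\eqref{energy} into
\begin{align}\label{representation}
  E_{\lambda,\delta}(\Omega)=P(\Omega)-\frac{\lambda}{2|\log\delta|}
  \int_\delta^\infty\frac{V_\Omega(r)}{r^2}\intd r.
\end{align}
The integral is finite because $V_\Omega\le2\pi|\Omega|$. A disk is
disjoint from its translates by at least its diameter, so
\begin{align}\label{large_scales}
  V_\Omega(r)\le V_{B_R}(r)\qquad\text{if }|\Omega|\le\pi R^2
  \text{ and }r\ge2R.
\end{align}
It is also immediate from the definition that, for $\alpha>0$,
\begin{align}\label{scaling_continuity}
  V_{\alpha\Omega}(\alpha r)=\alpha^2V_\Omega(r),\qquad
  |V_\Omega(r)-V_{\Omega'}(r)|\le4\pi|\Omega\Delta\Omega'|.
\end{align}

\subsection{Classical facts}

By a \emph{polygon} we mean the interior of a finite union of closed
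triangles. It may be disconnected and may have holes. By a
\emph{convex body} we mean a compact convex set $L\subset\R^2$ with the
origin in its interior. For a polygon $\Omega$ and a Borel set $A$ we
write
\begin{align}
  h_L(\xi):=\max_{x\in L}x\cdot\xi,\qquad
  P_L(\Omega;A):=\int_{\partial\Omega\cap A}h_L(\nu)\intd\Hd^1,\qquad
  P_L(\Omega):=P_L(\Omega;\R^2).
\end{align}
We use the following four facts.
\begin{enumerate}[(i)]
\item \emph{Isoperimetric inequality} \cite[Theorem 14.1]{maggi}. If
  $\Omega\in\mathcal A_m$, then $P(\Omega)\ge2\sqrt{\pi m}$, with
  equality only for disks.
\item \emph{Wulff inequality} \cite[Theorem 20.8]{maggi}. For every
  polygon $F$ and convex body $L$,
  \begin{align}\label{wulff}
    P_L(F)\ge2\sqrt{|L|\,|F|}.
  \end{align}
  This is the first-order term in the Brunn--Minkowski inequality for
  $F+\varepsilon L$.
\item \emph{Cauchy's formula} \cite[(5.73)]{schneider}. For every
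  convex body, $\int_{\Sph^1}h_L\intd\Hd^1=P(L)$.
\item \emph{Approximation by polygons} \cite[Theorem 13.8 and Remark
  13.13]{maggi}. For $\Omega\in\mathcal A_m$ there are polygons
  $\Omega_k$ with $|\Omega_k\Delta\Omega|\to0$ and
  $P(\Omega_k)\to P(\Omega)$. After dilating $\Omega_k$ by the factor
  $\sqrt{m/|\Omega_k|}\to1$, we may assume $|\Omega_k|=m$.
\end{enumerate}

\section{The subcritical case $\lambda<1$}\label{sec:subcritical}

We start with an estimate for a single translation. It holds for a
whole class of convex bodies $L$, from which we later pick the one
that makes it exact for the disk (see Figure \ref{fig:lens}).

\begin{lemma}\label{lem:caps}
  Let $r>0$ and $e\in\Sph^1$. Let $L$ be a convex body that is
  symmetric about the line $\R e$ and contains the points
  $\pm\frac r2e$. Then every polygon $\Omega$ with $|\Omega|\ge|L|$
  satisfies
  \begin{align}\label{caps}
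    |\Omega\setminus(\Omega+re)|\le P_L(\Omega)-|L|.
  \end{align}
\end{lemma}

\begin{proof}
  Choose coordinates with $e=e_1$, and let
  $D:=\Omega\setminus(\Omega+re_1)$. Since $|\Omega|\ge|L|$, there are
  $a\le b$ such that the half-planes $H^-:=\{x_2<a\}$ and
  $H^+:=\{x_2>b\}$ cut off caps of area
  \begin{align}\label{cap_area}
    |\Omega\cap H^-|=|\Omega\cap H^+|=\tfrac12|L|.
  \end{align}
  Let $S:=\{a\le x_2\le b\}$ be the strip between them.

  \step{Step 1: The caps satisfy $P_L(\Omega;H^\pm)\ge|L|$.}
  Glue $\Omega\cap H^+$ to its mirror image in the line $\{x_2=b\}$.
  The result is a polygon $F$ with $|F|=|L|$. The two halves match
  along the line, so up to finitely many points $\partial F$ consists
  of $\partial\Omega\cap H^+$ and its mirror image. The symmetry of
  $L$ means that $h_L(\nu_1,-\nu_2)=h_L(\nu_1,\nu_2)$. Hence
  \eqref{wulff} gives
  \begin{align}
    2P_L(\Omega;H^+)=P_L(F)\ge2|L|.
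  \end{align}
  The same argument applies to $H^-$.

  \step{Step 2: The strip satisfies $|D\cap S|\le P_L(\Omega;S)$.}
  For all but finitely many $t$, the line $\{x_2=t\}$ meets $\Omega$
  in a finite number $n(t)$ of open intervals, and meets
  $\partial\Omega$ in their $2n(t)$ endpoints. If $x$ lies in one of
  these intervals and $x-re_1\notin\Omega$, then $x$ is within
  distance $r$ of its left endpoint. So the line meets $D$ in a set of
  length at most $r\,n(t)$. Projection onto the $x_2$-axis multiplies
  the length of an edge by $|\nu_1|$, and therefore
  \begin{align}
    |D\cap S|\le\frac r2\int_a^b2n(t)\intd t
    =\int_{\partial\Omega\cap S}\frac r2|\nu_1|\intd\Hd^1
    \le P_L(\Omega;S).
  \end{align}
  The last inequality holds because $\pm\frac r2e_1\in L$.

  \step{Step 3: Conclusion.}
  By \eqref{cap_area}, the part of $D$ outside $S$ has area at most
  $|L|$. Using Step 2 and then Step 1, we get
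  \[
    |D|\le|L|+P_L(\Omega;S)
    =|L|+P_L(\Omega)-P_L(\Omega;H^-)-P_L(\Omega;H^+)
    \le P_L(\Omega)-|L|.\qedhere
  \]
\end{proof}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=1.5]
    \fill[lightgray] (40:1) arc (40:140:1) -- cycle;
    \fill[lightgray] (220:1) arc (220:320:1) -- cycle;
    \draw[thick] (0,0) circle (1);
    \draw[densely dashed] (-1.5,0.643) -- (1.3,0.643);
    \draw[densely dashed] (-1.5,-0.643) -- (1.3,-0.643);
    \draw (40:1) -- (0,0) -- (0,0.643);
    \node at (65:0.36) {$\theta$};
    \node at (-1.3,0.9) {$H^+$};
    \node at (-1.3,0) {$S$};
    \node at (-1.3,-0.9) {$H^-$};
    \begin{scope}[xshift=3cm]
      \filldraw[fill=lightgray,thick]
        (0.766,0) arc (40:140:1) arc (220:320:1) -- cycle;
      \node at (0,0) {$L$};
      \draw[<->] (-0.766,-0.55) -- node[below] {$r=2\sin\theta$}
        (0.766,-0.55);
    \end{scope}
  \end{tikzpicture}
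  \caption{\label{fig:lens} The two caps of the unit disk cut off by
    horizontal chords of length $r$, and the lens $L$ obtained by
    sliding them together.}
\end{figure}

Averaging over the direction $e$ replaces $P_L$ by a multiple of the
ordinary perimeter. This yields the comparison with the disk at each
scale $r\le2$.

\begin{prop}\label{prop:comparison}
  For all $\Omega\in\mathcal A_\pi$ and $0<r\le2$ we have
  \begin{align}\label{comparison}
    V_\Omega(r)-V_{B_1}(r)\le
    4\arcsin\left(\frac r2\right)\big(P(\Omega)-2\pi\big).
  \end{align}
\end{prop}

\begin{proof}
  Write $r=2\sin\theta$ with $0<\theta\le\frac\pi2$, and consider the
  lens
  \begin{align}
    L:=\left\{x\in\R^2:x_1^2+(|x_2|+\cos\theta)^2\le1\right\}.
  \end{align}
  It is the intersection of two closed unit disks, is symmetric about
  $\R e_1$, and contains $\pm\frac r2e_1$. It consists of translates
  of the two caps $\overline{B_1}\cap\{\pm x_2\ge\cos\theta\}$, so that
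  \begin{align}\label{lens}
    P(L)=4\theta,\qquad|L|=2\theta-\sin2\theta\le\pi.
  \end{align}

  \step{Step 1: Every set $\Omega$ of finite perimeter with
    $|L|\le|\Omega|<\infty$ satisfies}
  \vspace{-\baselineskip}
  \begin{align}\label{averaged}
    V_\Omega(r)\le4\theta P(\Omega)-2\pi|L|.
  \end{align}
  By fact (iv) and \eqref{scaling_continuity}, we may assume that
  $\Omega$ is a polygon. For $e\in\Sph^1$, let $Q_e$ be the rotation
  taking $e_1$ to $e$. For each unit vector $\nu$, the map
  $e\mapsto Q_e^{-1}\nu$ is an isometry of $\Sph^1$. Cauchy's formula
  thus gives
  \begin{align}
    \int_{\Sph^1}h_{Q_eL}(\nu)\intd\Hd^1(e)
    =\int_{\Sph^1}h_L(Q_e^{-1}\nu)\intd\Hd^1(e)=P(L)=4\theta.
  \end{align}
  Applying Lemma \ref{lem:caps} with the body $Q_eL$ and integrating
  over $e$, we obtain \eqref{averaged}.

  \step{Step 2: For $\Omega=B_1$, equality holds in \eqref{averaged}.}
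  A horizontal chord of $B_1$ of length $\ell$ meets
  $B_1\setminus(B_1+re_1)$ in a segment of length $\min\{\ell,r\}$.
  The minimum equals $r$ on the strip $\{|x_2|\le\cos\theta\}$, and it
  equals $\ell$ on the two caps, whose total area is $|L|$. With
  \eqref{lens} we find
  \begin{align}\label{disk}
    |B_1\setminus(B_1+re_1)|=2r\cos\theta+|L|
    =2\sin2\theta+|L|=4\theta-|L|.
  \end{align}
  By rotational symmetry, $V_{B_1}(r)=4\theta\cdot2\pi-2\pi|L|$.
  Subtracting this from \eqref{averaged}, which applies because
  $|\Omega|=\pi\ge|L|$, gives \eqref{comparison}.
\end{proof}

It remains to integrate over the scales.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The Taylor coefficients of $\arcsin$ are nonnegative, so
  $\arcsin s\le s+(\frac\pi2-1)s^3$ on $[0,1]$. Let
  $\Omega\in\mathcal A_\pi$ and $0<\rho<2$. We use
  \eqref{large_scales} for $r\ge2$ and Proposition
  \ref{prop:comparison} for $r<2$. Substituting $r=2s$ and recalling
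  that $P(\Omega)\ge2\pi$, we get
  \begin{align}\label{integrated}
    \begin{split}
      \frac12\int_\rho^\infty\frac{V_\Omega(r)-V_{B_1}(r)}{r^2}\intd r
      &\le\big(P(\Omega)-2\pi\big)
      \int_{\rho/2}^1\frac{\arcsin s}{s^2}\intd s\\
      &\le\big(P(\Omega)-2\pi\big)\left(\log\frac1\rho+c_0\right).
    \end{split}
  \end{align}
  Taking $\rho=\delta$ and inserting this into \eqref{representation}
  proves \eqref{main_estimate}.

  Under condition \eqref{condition}, the first factor on the
  right-hand side of \eqref{main_estimate} is at least
  $(1-c_0)(1-\lambda)>0$. By the isoperimetric inequality, the second
  factor is positive unless $\Omega$ is a unit disk. All unit disks
  have the same energy, so they are precisely the minimizers.
\end{proof}

We close this section with two comments that are not needed for the
proof.

\begin{remark}\label{rem:sharp}
  Condition \eqref{condition} is optimal up to a constant factor. From
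  \eqref{lens} and \eqref{disk} we have
  $V_{B_1}'(r)=2\pi\sqrt{4-r^2}$ for $0<r<2$. Integrating by parts in
  \eqref{representation} and rescaling gives, for fixed $R$,
  \[
    E_{\lambda,\delta}(B_R)=2\pi R\left(1-\lambda
    -\frac{\lambda}{|\log\delta|}\big(\log(4R)+O(\delta^2)\big)\right).
  \]
  Two disks of radius $1/\sqrt2$ moving apart have energy tending to
  $2E_{\lambda,\delta}(B_{1/\sqrt2})$. This is less than
  $E_{\lambda,\delta}(B_1)$ once
  \[
    \frac{\lambda}{(1-\lambda)|\log\delta|}>
    \frac{\sqrt2-1}{(\frac32\sqrt2-2)\log2}+O(\delta^2)
    =4.92\ldots+O(\delta^2).
  \]
\end{remark}

\begin{remark}
  The inequality of \cite{fi,lyyyz} also follows from
  \eqref{averaged}. Let $\Omega$ have finite area and
  $P(\Omega)=2\pi$, so that $|\Omega|\le\pi$. Then
  $V_\Omega(r)\le V_{B_1}(r)$ for all $r>0$. For $r\ge2$ this is
  \eqref{large_scales}. For $r<2$ it is \eqref{averaged} if
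  $|\Omega|\ge|L|$, and otherwise
  $V_\Omega(r)\le2\pi|L|\le V_{B_1}(r)$ by \eqref{disk}. Integrating
  against $r^{-1-s}$ shows that the disk maximizes the fractional
  perimeter of order $s\in(0,1)$ at fixed perimeter.
\end{remark}

\section{The critical case $\lambda=1$}\label{sec:critical}

For $\lambda=1$ the leading terms of the energy cancel. Passing to a
smaller mass shortens the range of scales in \eqref{integrated}, which
restores a positive coefficient.

\begin{proof}[Proof of Corollary \ref{cor:critical}]
  Write $m=\pi R^2$ with $R\le e^{-1}$, and let
  $\Omega\in\mathcal A_m$. If $\delta\ge2R$, then
  \eqref{representation} and \eqref{large_scales} give
  $E_{1,\delta}(\Omega)-E_{1,\delta}(B_R)\ge P(\Omega)-2\pi R$. If
  $\delta<2R$, we apply \eqref{integrated} to $R^{-1}\Omega$ with
  $\rho=\delta/R$. By \eqref{scaling_continuity}, this reads
  \begin{align}
    \frac12\int_\delta^\infty\frac{V_\Omega(r)-V_{B_R}(r)}{r^2}\intd r
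    \le\big(|\log\delta|+\log R+c_0\big)\big(P(\Omega)-2\pi R\big).
  \end{align}
  Since $\log R\le-1$, it follows from \eqref{representation} that
  \begin{align}
    E_{1,\delta}(\Omega)-E_{1,\delta}(B_R)\ge
    \frac{1-c_0}{|\log\delta|}\big(P(\Omega)-2\pi R\big).
  \end{align}
  In both cases the claim follows from the isoperimetric inequality.
\end{proof}

\end{document}
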